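\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gl}{\lambda}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sharp dynamical localization]{Sharp dynamical localization for the $1$-d Schr\"odinger operator with white noise potential}
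\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dumaz and Labb\'e proved that the Schr\"odinger operator on $\R$ with white noise potential has pure point spectrum and that its eigenfunctions decay at the Lyapunov rate. We strengthen this theorem in three ways. Every eigenfunction obeys a law of the iterated logarithm around its exponential decay. On bounded sets of energies, dynamical localization holds in expectation, with upper and lower bounds that match up to a constant factor; the exact rate is strictly smaller than the Lyapunov exponent. Without energy cutoff, the moment of order $p$ of a smooth wave packet stays bounded if and only if $p<3/2$. For $3/2\le p<3$ it equals $t^{2p-3}$ up to logarithms, so that the mean square displacement is diffusive although the spectrum is pure point.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

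\section{Introduction}

This article deals with the eigenfunctions and the unitary group of the random Schr\"odinger operator
$$ \cH=-\partial_x^2+\xi\;,\quad\mbox{ on }\R\;,$$
whose potential $\xi=dB$ is the derivative of a two-sided Brownian motion.

After a study of the finite volume operator in~\cite{DL_Crossover}, Dumaz and Labb\'e established Anderson localization for $\cH$ in~\cite[Theorem 1]{DL}. Write $[y]_x:=(y(x)^2+y'(x)^2)^{1/2}$. They showed that almost surely the spectrum is $\R$, that it is pure point and simple, and that for every eigenvalue $\gl$ the real normalized eigenfunction $\varphi_\gl$ satisfies
\begin{equation}\label{Eq:DL}
\ln[\varphi_\gl]_x=-\gamma_\gl|x|+o(|x|)\;,\qquad
\gamma_\gl=\frac{\int_0^\infty v^{1/2}e^{-2\gl v-v^3/6}dv}{2\int_0^\infty v^{-1/2}e^{-2\gl v-v^3/6}dv}\;.
\end{equation}
This leaves open the size of the error term. It also leaves open whether wave packets stay localized, since pure point spectrum with exponentially decaying eigenfunctions is compatible with almost ballistic motion~\cite{dRJLS}.

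We answer both questions. Two quantities are needed besides the Lyapunov exponent $\gamma_\gl$. For a solution of $-y''+\xi y=\gl y$ with deterministic non-zero data at the origin, set
\begin{equation}\label{Eq:Exponents}
s_\gl^2:=\lim_{x\to\infty}\frac1x\Var\big(\ln[y]_x\big)\;,\qquad
\alpha_\gl:=-\lim_{x\to\infty}\frac1x\ln\E\Big[\frac1{[y]_x}\Big]\;.
\end{equation}
We prove in Section \ref{Sec:Diff} that these limits exist and do not depend on the data, that $\gl\mapsto\alpha_\gl$ is continuous, and that
$$ s_\gl>0\;,\qquad 0<\alpha_\gl<\gamma_\gl\;,\qquad \alpha_\gl\sim\frac{\gamma_\gl}2\sim\frac1{16\gl}\quad\mbox{as }\gl\to+\infty\;.$$
Sums indexed by $\gl$ always run over the eigenvalues of $\cH$. For a bounded Borel set $I$, the operator $e^{-it\cH}\un_I(\cH)$ has kernel $K^I_t(x,x'):=\sum_{\gl\in I}e^{-it\gl}\varphi_\gl(x)\varphi_\gl(x')$.

\begin{theorem}\label{Th:Loc}
\begin{enumerate}[label=(\roman*)]
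\item Almost surely, for every eigenvalue $\gl$ of $\cH$, the set of limit points of
$$ \frac{\ln[\varphi_\gl]_x+\gamma_\gl|x|}{\sqrt{2|x|\ln\ln|x|}}$$
is $[-s_\gl,s_\gl]$, both as $x\to+\infty$ and as $x\to-\infty$.
\item For every compact interval $\Delta$ there is $C>0$ such that, for all Borel sets $I\subset\Delta$ and all $x,x'\in\R$,
$$ \frac1C\int_Ie^{-\alpha_\gl|x-x'|}d\gl\;\le\;\E\Big[\sup_{t\in\R}|K^I_t(x,x')|\Big]\;\le\;C\int_Ie^{-\alpha_\gl|x-x'|}d\gl\;.$$
\end{enumerate}
\end{theorem}

In particular, when $I$ is a non-trivial compact interval, the expectation in (ii) decays at the exact exponential rate $\min_I\alpha_\gl$, which is strictly smaller than $\min_I\gamma_\gl$.

Let us place this result in the literature. Localization in dimension one goes back to~\cite{GMP,Molchanov,KS,Carmona}, see also~\cite{Minami} for L\'evy noises. Brownian fluctuations of eigenfunctions were obtained, as limits in law from finite volume, in~\cite{RV,Ducatez,DL_Crossover}. Recently Dumaz and Labb\'e~\cite{DL_Dirac} computed the intensity of the eigenpairs of a stochastic Dirac operator on the whole line, a weak disorder limit in which the modulus of an eigenfunction is exactly a geometric Brownian motion. Our Proposition \ref{Prop:Intensity} is the counterpart of their formula for $\cH$.

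For discrete or function-valued potentials, dynamical localization is well known~\cite{KS,Aizenman,GdB,GeZhao}, but much less is known about its rate in expectation. Jitomirskaya, Kr\"uger and Liu~\cite{JKL} proved that this rate is the Lyapunov exponent for the supercritical almost Mathieu operator with Diophantine frequency, and asked whether the same holds for the Anderson model. Macera~\cite{Macera} gave a negative answer on $\Z$ at large disorder, without identifying the rate; see also the numerical study in~\cite{KloppSchenker}. Part (ii) identifies the rate for white noise, at all energies. We are not aware of an earlier result of this precision for a random Schr\"odinger operator, nor of an earlier proof of dynamical localization for $\cH$. In physics, $-\alpha_\gl$ is known as the generalized Lyapunov exponent of order $-1$, see e.g.~\cite{FLRT}, and the rate $\gamma_\gl/2$ appears in Gogolin's weak disorder computation of the mean density of a localized state~\cite{Gogolin}.

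\subsection*{Removing the energy cutoff}

The rate $\alpha_\gl$ vanishes at high energy. This matters even for smooth initial data: they do not belong to the domain of $\cH$, and their spectral measures have heavy tails. Fix a deterministic $\psi\in\cC^\infty_c(\R)$ of unit $L^2$ norm, and set
$$ \psi_t:=e^{-it\cH}\psi\;,\qquad M_p(t):=\int_\R|x|^p|\psi_t(x)|^2dx\;.$$
The next result determines which moments remain bounded, and how fast the others grow.

\begin{theorem}\label{Th:Transport}
\begin{enumerate}[label=(\roman*)]
\item If $0<p<3/2$, then $\E[\sup_{t\in\R}M_p(t)]<\infty$. If $p\ge3/2$, then $\sup_{t\in\R}M_p(t)=\infty$ almost surely.
\item If $3/2\le p<3$, then almost surely, for all $t$ large enough,
$$ t^{2p-3}(\ln t)^{-14}\le M_p(t)\le t^{2p-3}(\ln t)^5\;.$$
\item If $p\ge3$, then almost surely $M_p(t)=\infty$ for all $t\neq0$.
\end{enumerate}
\end{theorem}

Thus $M_2(t)=t^{1+o(1)}$, with no average over time or over the disorder. We have not optimized the logarithms. The exponents can be guessed as follows. The energies of order $k^2$ carry a mass $k^{-3}$ of $\psi$. This mass travels at speed $k$ until it reaches the localization length $k^2$. One therefore expects $M_p(t)\approx\sum_kk^{-3}\min(kt,k^2)^p$, the sum being over dyadic $k$.

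Transport caused by a diverging localization length is known for models with a critical energy~\cite{JSS,DLS,LWZ}, and it produces algebraic density tails in the physics of cold atoms~\cite{SP}. Here the critical energy is $+\infty$, and it is populated by the roughness of the potential.

\subsection*{Some comments on the proofs}

We take the construction of $\cH$ and the pure point nature of its spectrum from~\cite{DL}. By passing to the limit in a finite volume formula of~\cite{DL_Crossover}, we express the mean of the eigenfunction correlator through a semigroup which is an average of unitary operators, in the spirit of Kunz and Souillard~\cite{KS}. A short hypocoercivity argument bounds this semigroup at all energies at once. To get lower bounds on the dynamics, we show that the eigenvalues are rationally independent, so that the supremum over time \emph{equals} the correlator. For Theorem \ref{Th:Transport}, we identify the high energy part of $\psi$ with an exponential transform as in~\cite{HL}, and we show that frequencies of order $k$ move freely almost up to time $k$.

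\subsection*{Organization of the article}

Section \ref{Sec:Diff} concerns the eigenvalue equation at a fixed energy and the exponents \eqref{Eq:Exponents}. Theorem \ref{Th:Loc} is proved in Section \ref{Sec:Loc} and Theorem \ref{Th:Transport} in Section \ref{Sec:Transport}. We write $\|\cdot\|$ for $L^2$ norms and the associated operator norms, and $C,c$ for positive constants that may change from line to line. Numbered references to~\cite{DL,DL_Crossover} follow the arXiv versions.

\section{Diffusions and decay exponents}\label{Sec:Diff}

Recall from~\cite[Section 3]{DL} that $\cH f=-(f'-Bf)'-Bf'$, and that its domain $\cD$ consists of those $f\in L^2(\R)$ such that $f$ and $f'-Bf$ are locally absolutely continuous and $\cH f\in L^2(\R)$. The equation $-y''+\xi y=\gl y$ means
\begin{equation}\label{Eq:System}
\begin{pmatrix}y\\y'-By\end{pmatrix}'=\begin{pmatrix}B&1\\-B^2-\gl&-B\end{pmatrix}\begin{pmatrix}y\\y'-By\end{pmatrix}\;,
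\end{equation}
or, in It\^o form, $dy'=-\gl y\,dx+y\,dB$.

\subsection{Pr\"ufer coordinates}

Set $\kappa=\kappa_\gl:=\max(1,|\gl|)^{1/2}$. For a non-zero real solution, write $\kappa^{-1}y'+iy=re^{i\theta}$ and view $\theta$ in $\T:=\R/\pi\Z$. It\^o's formula gives
\begin{equation}\label{Eq:SDE}
\begin{split}
d\theta&=\Big(\kappa\cos^2\theta+\frac\gl\kappa\sin^2\theta+\frac{\sin^3\theta\cos\theta}{\kappa^2}\Big)dx-\frac{\sin^2\theta}{\kappa}dB\;,\\
d\ln r&=\Big(\Big(\kappa-\frac\gl\kappa\Big)\frac{\sin2\theta}2-\frac{\sin^2\theta\cos2\theta}{2\kappa^2}\Big)dx+\frac{\sin2\theta}{2\kappa}dB\;.
\end{split}
\end{equation}
As $r(x)\le[y]_x\le\kappa r(x)$, we may replace $[y]_x$ by $r(x)$ in \eqref{Eq:Exponents} and in Theorem \ref{Th:Loc}. We write $\E_\theta$ for the expectation when $\theta(0)=\theta$ and $r(0)=1$.

We use the following facts from~\cite{DL_Crossover}, see also~\cite[Subsections 2.2 and 4.4]{DL}. The diffusion $\theta$ has transition densities $p_{\gl,x}$ and a unique invariant density $\mu_\gl$. The mean under $\mu_\gl$ of the drift of $\ln r$ is $\gamma_\gl$. For any compact interval $\Delta$,
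\begin{equation}\label{Eq:Mixing}
0<\inf_{\Delta\times\T}\mu_\gl(\theta)\le\sup_{\Delta\times\T}\mu_\gl(\theta)<\infty\;,\qquad
\sup_{\Delta\times\T^2}|p_{\gl,x}(\theta_0,\theta)-\mu_\gl(\theta)|\underset{x\to\infty}{\longrightarrow}0\;,
\end{equation}
and the convergence is exponentially fast. These facts are stated there with $\kappa=1$, and they are preserved by our smooth change of angle.

We denote by $\bP_\gl$ and $\bE_\gl$ the law of the \emph{stationary solution} $y$ on $\R$, which is defined up to a multiplicative constant. Under $\bP_\gl$, for each $x_0$ the angle $\theta(x_0)$ has density $\mu_\gl$, is independent of the later increments of $B$, and \eqref{Eq:SDE} holds on $[x_0,\infty)$.

The process $z=y'/y=\kappa\cot\theta$ solves $dz=-(\gl+z^2)dx+dB$ and restarts from $+\infty$ when it hits $-\infty$. Its invariant density is the classical solution of $\frac12q_\gl'+(\gl+z^2)q_\gl=N(\gl)$, namely
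$$ q_\gl(z)=2N(\gl)\int_0^\infty e^{-2v(\gl+z^2-zv+v^2/3)}dv\;,\qquad \frac1{N(\gl)}=\sqrt{2\pi}\int_0^\infty e^{-2\gl v-v^3/6}\frac{dv}{\sqrt v}\;.$$
Here $N$ is the integrated density of states, and $\mu_\gl(\theta)=q_\gl(z)(\kappa^2+z^2)/\kappa$.

\begin{lemma}\label{Lemma:mu}
There is $C>0$ such that $\|\mu_\gl\|_\infty\le C$ for $\gl\ge1$, and $\|\mu_\gl\|_\infty\le C\kappa^3$ for all $\gl\in\R$.
\end{lemma}
\begin{proof}
We have $N(\gl)\le C\kappa$ and $z^2-zv+v^2/3\ge z^2/4$. If $\gl\ge1$ or $|z|\ge4\kappa$, then $\gl+z^2/4\ge(\kappa^2+z^2)/8$, and so $\mu_\gl(\theta)\le8N(\gl)/\kappa\le C$. On $[-5\kappa,5\kappa]$ we have $q_\gl'\ge-52\kappa^2q_\gl$. For $|z|\le4\kappa$ this gives $1\ge\int_z^{z+\kappa^{-2}}q_\gl\ge c\kappa^{-2}q_\gl(z)$, whence $\mu_\gl(\theta)\le C\kappa^3$.
\end{proof}

\subsection{Fluctuations of the modulus}

\begin{lemma}\label{Lemma:LIL}
The limit $s_\gl^2$ in \eqref{Eq:Exponents} exists, is positive and does not depend on the law of $\theta(0)$. Moreover $\bP_\gl$-almost surely, the set of limit points as $x\to-\infty$ of
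$$ \frac{\ln(r(x)/r(0))+\gamma_\gl|x|}{\sqrt{2|x|\ln\ln|x|}}$$
is $[-s_\gl,s_\gl]$.
\end{lemma}
\begin{proof}
Let $b(\theta)$ be the drift of $\ln r$. By \eqref{Eq:Mixing} the function $h(\theta):=\int_0^\infty(\E_\theta[b(\theta(x))]-\gamma_\gl)dx$ is bounded. The additive functional
$$ \cM_x:=\ln\frac{r(x)}{r(0)}-\gamma_\gl x+h(\theta(x))-h(\theta(0))\;,\quad x\ge0\;,$$
is a martingale, and $v(\theta):=\E_\theta[\cM_1^2]$ is bounded. Since $\E[\cM_n^2]=\sum_{j<n}\E[v(\theta(j))]$, the limit exists and equals $\int v\mu_\gl$. If it vanished, then for almost every $\theta$ the modulus $r_\theta$ started from $(\theta,1)$ would satisfy $r_\theta(n)\ge ce^{\gamma_\gl n}$ for all $n$, almost surely. But the flow of $(y,y'/\kappa)$ is linear with determinant one, so that $\int_\T r_\theta(n)^{-2}d\theta=\pi$. This contradicts $\gamma_\gl>0$.

Under $\bP_\gl$, the sequence $X_n:=\ln(r(-n)/r(-n+1))+\gamma_\gl$ is stationary and centered, and has moments of all orders. By the Markov property and \eqref{Eq:Mixing}, it is strongly mixing at an exponential rate; note that strong mixing is insensitive to the direction of time. For any sequence with these properties and with $\Var(X_1+\dots+X_n)/n\to s^2>0$, the limit points of $(X_1+\dots+X_n)/\sqrt{2n\ln\ln n}$ almost surely form the interval $[-s,s]$, see~\cite{Rio}. Finally the oscillations of $\ln r$ on $[-n,-n+1]$ are identically distributed and square integrable, so they are almost surely $o(\sqrt n)$.
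\end{proof}

\subsection{The annealed exponent}

Consider the positive semigroup acting on functions on $\T$ by
$$ T_xf(\theta):=\E_\theta\Big[\frac{f(\theta(x))}{r(x)}\Big]\;,\quad x\ge0\;.$$
The first estimate is not sharp, but it holds at all energies. Its proof uses a modified norm, as in the theory of hypocoercivity~\cite{Villani}, which was applied to the diffusion $\theta$ in~\cite{DL_Crossover}.

\begin{proposition}\label{Prop:Gap}
For all $\gl\in\R$ and $x\ge0$, the norm of $T_x$ on $L^2(\T,d\theta)$ is at most $2e^{-x/(700\kappa^2)}$.
\end{proposition}
\begin{proof}
It suffices to consider a smooth real $f$. View $F_0:=f(\theta)/r$ as a function of $(y,v)=(y,y')\in\R^2\setminus\{0\}$, and let $F_x(y,v)$ be the expectation of $F_0(y(x),y'(x))$ for the solution started from $(y,v)$. Then $F_x=T_xf(\theta)/r$ is even and homogeneous of degree $-1$. It is smooth, because the flow is given by a matrix of determinant one with moments of all orders, and it solves the backward equation $\partial_xF=v\partial_yF-\gl y\partial_vF+\frac12y^2\partial_v^2F$. Hence $g(z)=g_x(z):=F_x(1,z)$ satisfies
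$$ \partial_xg=\tfrac12g''-(\gl+z^2)g'-zg\;,\qquad\int_\R g^2dz=\kappa\int_\T(T_xf)^2d\theta\;.$$
Since $g(z)=|z|^{-1}F_x(1/z,1)$, we have $g^{(j)}(z)=O(|z|^{-1-j})$, and $z^2g^2$ has the same limit at $+\infty$ and at $-\infty$.

Set $\phi(z):=163\kappa^3+\kappa z/(\kappa^2+z^2)$. This function takes values in $[162\kappa^3,164\kappa^3]$ and has equal limits at $\pm\infty$. Multiply the identity $\partial_x(g^2)=gg''-((\gl+z^2)g^2)'$ by $\phi$ and integrate by parts. The boundary terms cancel, and we get
$$ \frac d{dx}\int\phi g^2=-\int\phi\,(g')^2+\int\Big(\frac{\phi''}2+(\gl+z^2)\phi'\Big)g^2\;.$$
Direct computations give
$$ (\kappa^2+z^2)\phi'=-\kappa+\frac{2\kappa^3}{\kappa^2+z^2}\;,\qquad|(\gl-\kappa^2)\phi'|\le\frac{2\kappa^3}{\kappa^2+z^2}\;,\qquad|\phi''|\le\frac3{\kappa^2+z^2}\;.$$
The last integral above is thus at most $-\kappa\|g\|^2+18\kappa^2\|g\|_\infty^2$. Moreover
$$ 18\kappa^2\|g\|_\infty^2\le18\kappa^2\|g\|\|g'\|\le\tfrac\kappa2\|g\|^2+162\kappa^3\|g'\|^2\;.$$
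Therefore $\frac d{dx}\int\phi g^2\le-\frac\kappa2\|g\|^2\le-(328\kappa^2)^{-1}\int\phi g^2$, and the result follows.
\end{proof}

\begin{proposition}\label{Prop:Alpha}
There is a continuous function $\gl\mapsto\alpha_\gl$ such that, for any compact interval $\Delta$ and some $C=C(\Delta)$,
\begin{equation}\label{Eq:TwoSided}
C^{-1}e^{-\alpha_\gl x}\le T_x1(\theta)\le Ce^{-\alpha_\gl x}\;,\qquad\gl\in\Delta\;,\ \theta\in\T\;,\ x\ge0\;.
\end{equation}
It satisfies $(700\kappa^2)^{-1}\le\alpha_\gl<\gamma_\gl$, and $\alpha_\gl=1/(16\gl)+O(\gl^{-5/2})$ as $\gl\to+\infty$.
\end{proposition}
\begin{proof}
By \eqref{Eq:Mixing}, there is $x_0$ such that $c\le p_{\gl,x_0}\le C$ for $\gl\in\Delta$. The coefficients in \eqref{Eq:SDE} are bounded, so $\E_\theta[r(x_0)^{\pm2}]\le C$. The Cauchy-Schwarz inequality then yields, for $f\ge0$,
\begin{equation}\label{Eq:Doeblin}
c\Big(\int_\T\sqrt f\Big)^2\le T_{x_0}f\le C\|f\|\;.
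\end{equation}
In particular $c\le T_{x_0}1\le C$. Take $f=T_x1$. As $T_{x_0}f=T_xT_{x_0}1$, we have $cf\le T_{x_0}f\le Cf$. The upper bound in \eqref{Eq:Doeblin} gives $\sup f\le C\|f\|\le C(\sup f)^{3/4}(\int\sqrt f)^{1/2}$. The lower bound then gives
$$ \sup f\le C\Big(\int_\T\sqrt f\Big)^2\le C\inf f\;.$$
Now $\sup T_x1$ is submultiplicative in $x$ and $\inf T_x1$ is supermultiplicative. By Fekete's lemma, there is $\alpha_\gl$ such that $\inf T_x1\le e^{-\alpha_\gl x}\le\sup T_x1$ for all $x$. This proves \eqref{Eq:TwoSided}. It also shows that $\alpha_\gl$ is a locally uniform limit of the continuous functions $\gl\mapsto-x^{-1}\ln T_x1(0)$.

The lower bound on $\alpha_\gl$ comes from Proposition \ref{Prop:Gap}. If $\alpha_\gl\ge\gamma_\gl$, then $S_n:=\ln(r(-n)/r(0))+\gamma_\gl n$ satisfies $\bE_\gl[e^{S_n}]\le C$. By the Borel-Cantelli lemma $S_n\le2\ln n$ eventually, which contradicts Lemma \ref{Lemma:LIL}.

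Finally, for $\gl=\kappa^2\ge1$ the generator of $T_x$ is $\cG=\kappa\partial_\theta+\cN^2/(2\kappa^2)$, where $\cN:=\sin^2\theta\,\partial_\theta+\sin\theta\cos\theta$. The function $\cN^21$ has mean $-1/8$ over $\T$. Let $h_1$ be a periodic primitive of $-\frac12(\cN^21+\frac18)$ and set $h:=1+\kappa^{-3}h_1$. For large $\kappa$ we have $h\in[1/2,2]$ and $\cG h=(-1/(16\kappa^2)+O(\kappa^{-5}))h$. The expansion of $\alpha_\gl$ follows from $\partial_xT_xh=T_x\cG h$ and the positivity of $T_x$.
\end{proof}

\section{Dynamical localization}\label{Sec:Loc}

Theorem \ref{Th:Loc} rests on two propositions. The first one says that, to the left of any given point, an eigenfunction is a reweighted stationary solution.

\begin{proposition}\label{Prop:Intensity}
Fix $b\in\R$. Let $G(\gl,y)\ge0$ be a measurable function on $\R\times\cC^1((-\infty,b])$ such that $G(\gl,cy)=c^2G(\gl,y)$ for all $c\in\R\setminus\{0\}$. Then
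\begin{equation}\label{Eq:Intensity}
\E\Big[\sum_\gl G(\gl,\varphi_\gl)\Big]=\int_\R\bE_\gl\Big[G(\gl,y)\,\frac{\mu_\gl(-\theta(b))}{\kappa_\gl\,r(b)^2}\Big]d\gl\;.
\end{equation}
\end{proposition}

\begin{proposition}\label{Prop:Indep}
Almost surely, the eigenvalues of $\cH$ are linearly independent over $\Q$.
\end{proposition}

Let us first deduce the theorem. The eigenfunction correlator is
$$ Q_I(x,x'):=\sum_{\gl\in I}|\varphi_\gl(x)\varphi_\gl(x')|\;.$$
Apply \eqref{Eq:Intensity} with $G=\un_I(\gl)|y(x)y(x')|$ and $b=\max(x,x')$. With $f^\pm_\gl(\theta):=|\sin\theta|\,\mu_\gl(\pm\theta)$, we obtain
\begin{equation}\label{Eq:Q}
\E[Q_I(x,x')]=\int_I\big\langle f^+_\gl,T_{|x-x'|}f^-_\gl\big\rangle_{L^2(\T)}\frac{d\gl}{\kappa_\gl}\;.
\end{equation}
For later use, note that Lemma \ref{Lemma:mu} and Proposition \ref{Prop:Gap} imply
\begin{equation}\label{Eq:QE}
\E[Q_{[-E,E]}(x,x')]\le CE^4e^{-|x-x'|/(700E)}\;,\qquad E\ge1\;.
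\end{equation}

\begin{proof}[Proof of Theorem \ref{Th:Loc}]
Take $b=0$, and let $G(\gl,y)$ be $r(0)^2$ times the indicator that the conclusion of Lemma \ref{Lemma:LIL} fails for $(\gl,y)$. The right-hand side of \eqref{Eq:Intensity} vanishes. Since $r(0)>0$ for every eigenfunction, this proves (i) at $-\infty$. The law of $\xi$ is invariant under $x\mapsto-x$, so (i) holds at $+\infty$ too.

We turn to (ii). The series $Q_I(x,x')$ converges almost surely. By Proposition \ref{Prop:Indep} and Kronecker's theorem, for any distinct eigenvalues $\gl_1,\dots,\gl_n$ the curve $t\mapsto(e^{-it\gl_j})_{j\le n}$ is dense in the $n$-dimensional torus. It thus comes arbitrarily close to the signs of the $\varphi_{\gl_j}(x)\varphi_{\gl_j}(x')$, and therefore
$$ \sup_{t\in\R}|K_t^I(x,x')|=Q_I(x,x')\quad\mbox{almost surely.}$$
By \eqref{Eq:Q}, it remains to compare $\langle f_\gl^+,T_xf_\gl^-\rangle$ with $e^{-\alpha_\gl x}$, uniformly over $\gl\in\Delta$ and $x\ge0$. The upper bound follows from \eqref{Eq:Mixing} and \eqref{Eq:TwoSided}. For $x\ge x_0$ so does the lower bound, because $T_{x_0}f^-_\gl\ge c$ by \eqref{Eq:Doeblin}. For $x\le x_0$, Jensen's inequality gives
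$$ \langle f_\gl^+,T_xf_\gl^-\rangle\ge c\,\bE_\gl\Big[|\sin\theta(0)\sin\theta(x)|\frac{r(0)}{r(x)}\Big]\ge c\exp\Big(2\int_\T\mu_\gl\ln|\sin|-\gamma_\gl x\Big)\;,$$
which is bounded below by a positive constant.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Intensity}}

Let $(\gl_{j,L},\varphi_{j,L})_j$ be the normalized eigenpairs of the operator on $(-L/2,L/2)$ with Dirichlet boundary conditions. The value $L=\infty$ stands for $\cH$. The following bound will provide domination.

\begin{lemma}\label{Lemma:Bessel}
For $E\ge1$ and $L\in[2,\infty]$, we have $\sum_{j:|\gl_{j,L}|\le E}[\varphi_{j,L}]_0^2\le C(E+\sup_{[0,1]}B^2)^3$.
\end{lemma}
\begin{proof}
Set $m:=E+\sup_{[0,1]}B^2$. For $|\gl|\le E$, the matrix in \eqref{Eq:System} has norm at most $2m$ on $[0,1]$. Hence $v:=(y,y'-By)$ satisfies $|v(x)-v(0)|\le|v(0)|/2$ on $[0,1/(6m)]$. Let $\rho$ be a smooth probability density supported inside this interval, with $\|\rho\|^2\le Cm$ and $\|\rho'\|^2\le Cm^3$. Then
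$$ [y]_0^2=|v(0)|^2\le4\Big|\int\rho v\Big|^2=4\langle y,\rho\rangle^2+4\langle y,\rho'+B\rho\rangle^2\;.$$
We conclude with Bessel's inequality.
\end{proof}

By translation invariance we can take $b=0$. The weight in \eqref{Eq:Intensity} equals $q_\gl(-y'(0)/y(0))/y(0)^2$, so it does not depend on the choice of $\kappa$. In this proof we may thus use the coordinates with $\kappa=1$. Write $G=r(0)^2F$, where $F(\gl,cy)=F(\gl,y)$. As functions of $F$, both sides of \eqref{Eq:Intensity} are measures that are finite on bounded sets of energies. It therefore suffices to treat the case where $F$ is bounded, continuous, compactly supported in $\gl$, and depends only on the restriction of $y$ to some interval $[-A,0]$.

We need two known results. The first is~\cite[Proposition 6.1]{DL_Crossover}, in the form recalled in~\cite[Subsection 4.4]{DL}. For a functional of the left half of the path, and for $L>2A$, it reads
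\begin{equation}\label{Eq:GMP}
\E\Big[\sum_j[\varphi_{j,L}]_0^2F(\gl_{j,L},\varphi_{j,L})\Big]=\int_\R\E\big[F(\gl,y)\,p_{\gl,L/2}(0,-\theta(0))\big]d\gl\;,
\end{equation}
where $y$ is the solution at energy $\gl$ started from $\theta(-L/2)=0$. By the Markov property at $-A$ and \eqref{Eq:Mixing}, the right-hand side converges as $L\to\infty$ to the right-hand side of \eqref{Eq:Intensity}.

To state the second result, let $\theta_{j,L}$ be the angle of $\varphi_{j,L}$ at $0$, let $e_\theta:=(\sin\theta,\cos\theta)^\intercal$, and set
$$ \Sigma_L:=\sum_j[\varphi_{j,L}]_0^2\,\delta_{(\gl_{j,L},\theta_{j,L})}\;,\qquad\mathsf M_L(d\gl):=\int_\T e_\theta e_\theta^\intercal\,\Sigma_L(d\gl,d\theta)\;.$$
By~\cite[Subsections 4.2 and 4.3]{DL}, the matrix spectral measure $\mathsf M_L$ almost surely converges vaguely to that of $\cH$, which is $\mathsf M_\infty$ since the spectrum is pure point.

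We claim that $\Sigma_L\to\Sigma_\infty$ vaguely. The family $(\Sigma_L)$ is relatively compact by Lemma \ref{Lemma:Bessel}, and any limit point $\Sigma$ satisfies $\int_\T e_\theta e_\theta^\intercal\Sigma(d\gl,d\theta)=\mathsf M_\infty(d\gl)$. Taking traces, $\Sigma$ and $\Sigma_\infty$ have the same first marginal, which is purely atomic. The spectrum being simple, $\mathsf M_\infty(\{\gl_{j,\infty}\})$ annihilates the vector orthogonal to $e_{\theta_{j,\infty}}$. Hence $\int_\T\sin^2(\theta-\theta_{j,\infty})\Sigma(\{\gl_{j,\infty}\},d\theta)=0$ for every $j$, and $\Sigma=\Sigma_\infty$.

For a fixed path $B$, the value of $F$ at the solution with energy $\gl$ and angle $\theta$ at $0$ is a continuous and compactly supported function of $(\gl,\theta)$. So the sum on the left of \eqref{Eq:GMP} converges almost surely to $\sum_\gl G(\gl,\varphi_\gl)$. Lemma \ref{Lemma:Bessel} and dominated convergence complete the proof.\qed

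\subsection{Proof of Proposition \ref{Prop:Indep}}

The eigenvalues are dense, so they cannot be followed continuously under a perturbation of the potential. We use separability instead. Fix $n=(n_1,\dots,n_m)\in\Z^m\setminus\{0\}$.

\textit{Step 1: Differentiating a relation.} Fix a real $h\in\cC_c(\R)$ with $\|h\|=1$. Let $\Omega_h$ be the set of paths $B$ for which there are real normalized $L^2$ solutions $\varphi_i$ of \eqref{Eq:System}, at energies $\gl_i$, such that
$$ \sum_in_i\gl_i=0\;,\qquad\sum_in_i\int h\varphi_i^2\ne0\;.$$
This set is a projection of a Borel set, hence is universally measurable. We claim that it is negligible. Write $\xi=\xi^\perp+sh$, where $s=\langle\xi,h\rangle$ is a standard Gaussian variable independent of $\xi^\perp$. For almost every $\xi^\perp$, the operators $-\partial_x^2+\xi^\perp+sh$, $s\in\R$, are self-adjoint on a common domain. By Fubini's theorem, it suffices to show that only countably many $s$ then give a path in $\Omega_h$.

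Suppose not, and choose eigenpairs $(\gl_i^s,\varphi_i^s)_i$ as above for each such $s$. An uncountable subset of the separable space $L^2(\R)^m$ has a non-isolated point. So there are $s$ and a sequence $s_j\ne s$ such that $\varphi_i^{s_j}\to\varphi_i^s$ for all $i$ (this is also true if two values of $s$ give the same functions). By self-adjointness,
$$ \frac{\gl_i^{s_j}-\gl_i^s}{s_j-s}=\frac{\langle\varphi_i^s,h\varphi_i^{s_j}\rangle}{\langle\varphi_i^s,\varphi_i^{s_j}\rangle}\longrightarrow\int h\,(\varphi_i^s)^2\;.$$
Multiplying by $n_i$ and summing over $i$ gives a contradiction.

Now let $h$ range over a countable dense subset of the unit sphere. We find that almost surely, any relation $\sum_in_i\gl_i=0$ between eigenvalues forces $\sum_in_i\varphi_{\gl_i}^2\equiv0$.

\textit{Step 2: Independence of the squares.} For regular potentials this step is classical in inverse spectral theory, see e.g.~\cite{PT}. Assume that the $\gl_i$ are distinct. Write $\varphi_i=\varphi_{\gl_i}$ and $\tilde\varphi_i:=\varphi_i'-B\varphi_i$, and set
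$$ (a_j,b_j,c_j):=\sum_in_i\gl_i^j\,\big(\varphi_i^2,\ \varphi_i\tilde\varphi_i,\ \tilde\varphi_i^2\big)\;,\quad j\ge0\;.$$
From \eqref{Eq:System} we get
$$ a_j'=2Ba_j+2b_j\;,\quad b_j'=c_j-B^2a_j-a_{j+1}\;,\quad c_j'=-2B^2b_j-2b_{j+1}-2Bc_j\;.$$
If $a_j\equiv0$, then $b_j\equiv0$ and $c_j=a_{j+1}$, and the third equation becomes $a_{j+1}'=-a_{j+1}'$. So $a_{j+1}$ is constant, and it vanishes because it is integrable. Thus $a_0\equiv0$ implies $\sum_in_i\gl_i^j=\int a_j=0$ for all $j\ge0$. As the Vandermonde matrix is invertible, $n=0$, a contradiction. There are countably many $n$, so the proposition follows.\qed

\begin{remark}[Strength of the noise]
For any $\sigma>0$, a dilation of space maps $-\partial_x^2+\sigma\xi$ to an operator with the law of $\sigma^{4/3}\cH$. All our results therefore hold at every disorder strength. This includes the strict inequality between the dynamical rate and the Lyapunov exponent.
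\end{remark}

\section{Transport at high energies}\label{Sec:Transport}

Let $a\ge1$ be such that $\psi$ is supported in $[-a,a]$. In this section constants may depend on $\psi$, and those in almost sure statements may be random. We call $k$ \emph{dyadic} if $k\in\{1,2,4,\dots\}$. Define
$$ P(R,t):=\int_{|x|\ge R}|\psi_t|^2\;,\qquad\nu:=\sum_\gl|\langle\varphi_\gl,\psi\rangle|^2\delta_\gl\;,\qquad\varrho:=\sum_\gl|\langle\varphi_\gl,\psi\rangle|^2\varphi_\gl^2\;.$$
Thus $\nu$ is the spectral measure of $\psi$, and $\varrho$ is the time average of $|\psi_t|^2$. We will prove the following tail estimates.

\begin{proposition}\label{Prop:Upper}
\begin{enumerate}[label=(\alph*)]
\item For all $R\ge2$, we have $\E[\sup_tP(R,t)]\le C(R^{-1}\ln R)^{3/2}$.
\item Almost surely, $P(R,t)\le C(t/R)^3$ for all $t\ge1$ and $R\ge t^2$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{Prop:Lower}
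\begin{enumerate}[label=(\alph*)]
\item There is $c>0$ such that almost surely, for all large dyadic $k$ and all $t$ with $k^{-1/4}\le|t|\le k(\ln k)^{-9}$, we have $P(ck|t|,t)\ge k^{-3}/9$.
\item Almost surely, $\limsup_{R\to\infty}R^{3/2}\int_{|x|\ge R}\varrho>0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th:Transport}]
We have $M_p(t)=p\int_0^\infty R^{p-1}P(R,t)dR$, so the first half of (i) follows from Proposition \ref{Prop:Upper}(a). For a bounded function $h$, the Ces\`aro means of $\int h|\psi_t|^2$ converge to $\int h\varrho$. Indeed, the spectrum being simple, this holds for finite combinations of eigenfunctions, and it extends by density. Hence $\sup_tM_p(t)\ge\int|x|^p\varrho$, which is infinite for $p\ge3/2$ by Proposition \ref{Prop:Lower}(b).

By Proposition \ref{Prop:Upper}(a), the sum $\sum_{j\ge1}j^{-3}2^{3j/2}\sup_tP(2^j,t)$ has finite mean. So almost surely $\sup_tP(R,t)\le CR^{-3/2}(\ln R)^3$ for $R\ge2$. With Proposition \ref{Prop:Upper}(b) we get, for $3/2\le p<3$ and $t\ge2$,
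$$ M_p(t)\le C+C\int_2^{t^2}R^{p-5/2}(\ln R)^3dR+Ct^3\int_{t^2}^\infty R^{p-4}dR\le Ct^{2p-3}(\ln t)^4\;.$$
For $t$ large, Proposition \ref{Prop:Lower}(a) applies to the dyadic $k\in[2t(\ln t)^9,4t(\ln t)^9)$. It gives
$$ M_p(t)\ge(ckt)^pk^{-3}/9\ge c't^{2p-3}(\ln t)^{-9(3-p)}\;,$$
and (ii) follows. Finally, for any $t\ne0$ the same proposition yields $\limsup_{R\to\infty}R^3P(R,t)>0$. This proves (iii).
\end{proof}

\subsection{The high energy part of a smooth function}

For $k\ge1$, set $z:=ik^2$ and $\Phi_k:=\cH(\cH-z)^{-1}$. This contraction damps the energies below $k^2$. Let $\omega:=ke^{-i\pi/4}$, so that $G_k(x):=e^{-\omega|x|}/(2\omega)$ is the Green function of $-\partial_x^2-z$. Define
$$ Y:=-G_k*\xi\;,\qquad\psi^{(k)}:=\psi e^Y\;,\qquad g_k:=-k^{3/2}\psi Y\;.$$
Our convention is $\hat f(\zeta)=\int e^{-i\zeta x}f(x)dx$. Given $\delta\in(0,1)$, let $\Pi_k$ be the Fourier projection on $S_k:=\{\zeta:\delta k\le|\zeta|\le k/\delta\}$.

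\begin{lemma}\label{Lemma:Y}
We have $\psi^{(k)}\in\cD$ and $\E\|\Phi_k\psi\|^2\le Ck^{-3}$. There is a deterministic $\delta$ such that almost surely, along dyadic $k$,
\begin{gather}
\|\psi-\psi^{(k)}\|\le Ck^{-3/2}\;,\qquad\|\cH\psi^{(k)}\|\le Ck^{1/2}\;,\label{Eq:Approx}\\
\|k^{3/2}\Phi_k\psi-g_k\|\to0\;,\qquad\|g_k\|^2\to2^{-3/2}\;,\qquad\limsup\|g_k-\Pi_kg_k\|\le\tfrac1{20}\;.\label{Eq:gk}
\end{gather}
\end{lemma}
\begin{proof}
The stationary Gaussian process $Y$ solves $Y''+zY=\xi$, and
$$ \E|Y|^2=\|G_k\|^2=2^{-3/2}k^{-3}\;,\qquad\E|Y'|^2=2^{-3/2}k^{-1}\;.$$
The function $Y'-B$ is $\cC^1$ with derivative $-zY$. It follows that $\psi^{(k)}\in\cD$ and that
$$ (\cH-z)\psi^{(k)}=-z\psi+e_k\;,\qquad e_k:=z\psi\big(1-(1-Y)e^Y\big)-e^Y\big(\psi''+2\psi'Y'+\psi\,(Y')^2\big)\;.$$
Consequently
$$ \cH\psi^{(k)}=z(\psi^{(k)}-\psi)+e_k\;,\qquad\Phi_k\psi=\psi-\psi^{(k)}+(\cH-z)^{-1}e_k\;.$$
Both $|1-(1-Y)e^Y|$ and $|e^Y-1-Y|$ are at most $|Y|^2e^{|Y|}$, and $\|(\cH-z)^{-1}\|\le k^{-2}$. Hence
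$$ \E\|e_k\|^2\le C\;,\quad\E\|k^{3/2}(\psi-\psi^{(k)})-g_k\|^2\le Ck^{-3}\;,\quad\E\|k^{3/2}\Phi_k\psi-g_k\|^2\le Ck^{-1}\;.$$
Moreover $\E\|g_k\|^2=2^{-3/2}$. By the Borel-Cantelli lemma, it only remains to prove the last two assertions of \eqref{Eq:gk}.

We have $g_k=J\xi$, where $J:f\mapsto-k^{3/2}\psi\,(G_k*f)$ has bounded Hilbert-Schmidt norm. Its operator norm is at most $Ck^{-1/2}$, because $|\hat G_k|\le k^{-2}$. For a deterministic orthogonal projection $\Pi$, the variable $\|\Pi g_k\|^2$ is therefore of the form $\sum_j\sigma_j^2Z_j^2$, with $Z_j$ independent standard Gaussian variables, $\sum\sigma_j^2\le C$ and $\sup\sigma_j^2\le C/k$. Its variance is thus at most $C/k$. So, along dyadic $k$, both $\|g_k\|^2$ and $\|g_k-\Pi_kg_k\|^2$ almost surely differ from their means by $o(1)$. Finally
$$ \E|\hat g_k(\zeta)|^2=k^3\|G_k*(\psi e^{-i\zeta\cdot})\|^2\le k^{-1}\;,\qquad\E\|g_k'\|^2\le Ck^2\;.$$
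Hence $\E\|g_k-\Pi_kg_k\|^2\le\delta+C\delta^2$, and it suffices to take $\delta$ small.
\end{proof}

From now on $\delta$ is fixed. We also need a local substitute for the semi-boundedness that $\cH$ lacks. Write $\jx:=(1+x^2)^{1/2}$.

\begin{lemma}\label{Lemma:Energy}
Almost surely there is $C$ such that, for all $u\in\cD$ and all real $\phi\in\cC_c^\infty(\R)$,
$$ \|\phi u'\|^2\le C\Big(\|\phi^2u\|\,\|\cH u\|+\|\phi'u\|^2+\int\jx^{1/4}\phi^2|u|^2\Big)\;.$$
\end{lemma}
\begin{proof}
The Ornstein-Uhlenbeck process $U(x):=\int_{-\infty}^xe^{s-x}dB(s)$ satisfies $\xi=U'+U$, and almost surely $|U(x)|\le C\jx^{1/8}$. With $v:=\phi u$, an integration by parts gives
$$ \Re\langle\phi^2u,\cH u\rangle=\|v'\|^2-\|\phi'u\|^2+\int U\big(|v|^2-2\Re(\bar vv')\big)\;.$$
The last integral is bounded in absolute value by $\frac12\|v'\|^2+\int(|U|+2U^2)|v|^2$. It remains to use $\|\phi u'\|\le\|v'\|+\|\phi'u\|$.
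\end{proof}

\subsection{Proof of Proposition \ref{Prop:Upper}}

(a) Let $E\ge1$, $Q:=Q_{[-E,E]}$ and $u_t:=\un_{[-E,E]}(\cH)\psi_t$. By Lemma \ref{Lemma:Y} with $k=\sqrt E$,
$$ \E\big[\sup_t\|\psi_t-u_t\|^2\big]=\E[\nu(|\gl|>E)]\le2\,\E\|\Phi_k\psi\|^2\le CE^{-3/2}\;.$$
On the other hand, $\sup_t|u_t(x)|$ is bounded by $\Theta(x):=\int Q(x,x')|\psi(x')|dx'$, and also by $Q(x,x)^{1/2}$. Using \eqref{Eq:QE}, Lemma \ref{Lemma:Bessel} and translation invariance, we get
$$ \E\big[\sup_t|u_t(x)|^2\big]\le\E[\Theta(x)]^{1/2}\,\E[Q(x,x)^{3/2}]^{1/2}\le CE^5e^{-|x|/(1400E)}\;.$$
Therefore $\E[\sup_tP(R,t)]\le CE^{-3/2}+CE^6e^{-R/(1400E)}$. For large $R$, take $E=cR/\ln R$ with $c$ small enough.

\medskip

(b) We adapt the classical ballistic bound of Radin and Simon~\cite{RS}. Let $k$ be dyadic, and now set $u_t:=e^{-it\cH}\psi^{(k)}$. By \eqref{Eq:Approx}, $\|u_t\|\le C$ and $\|\cH u_t\|\le Ck^{1/2}$. We claim that
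\begin{equation}\label{Eq:Ballistic}
\|\jx^2u_t\|\le Ct^2k^{1/2}\;,\qquad1\le t\le k\;.
\end{equation}
Let $h$ be smooth, concave and non-decreasing, with $h(s)=s$ for $s\le1$ and $h$ constant on $[2,\infty)$. For $n\ge1$, set $w:=nh(\jx/n)$ and $\phi:=ww'\in\cC_c^\infty(\R)$. Uniformly in $n$, we have $1\le w\le\jx$, $|\phi|\le w$, $|\phi'|\le C$, and $\jx\le2w$ on the support of $\phi$. Let $m(t):=\|w^2u_t\|$. Multiplication by $w^4$ preserves $\cD$, and
$$ \Big|\frac d{dt}m^2\Big|=\Big|2\Im\int(w^4)'\bar u_tu_t'\Big|\le8m\|\phi u_t'\|\;.$$
H\"older's inequality gives $\int w^{9/4}|u_t|^2\le Cm^{9/8}$, and $\|u_t\|^2\le Cm$. Lemma \ref{Lemma:Energy} then yields $|m'|\le C(k^{1/4}m^{1/2}+m^{9/16})$. As $m(0)\le C$, the finite number $m_*:=\sup_{[0,t]}m$ satisfies
$$ m_*\le C+Ct\big(k^{1/4}m_*^{1/2}+m_*^{9/16}\big)\;.$$
Hence $m_*\le C(1+t^2k^{1/2}+t^{16/7})$. Letting $n\to\infty$ proves \eqref{Eq:Ballistic}.

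Given $t\ge1$ and $R\ge t^2$, take the dyadic $k\in[R/t,2R/t)$. Then $k\ge t$, and
$$ P(R,t)^{1/2}\le\|\psi-\psi^{(k)}\|+R^{-2}\|\jx^2u_t\|\le C(t/R)^{3/2}\;.$$
This completes the proof.\qed

\subsection{Free motion of high frequencies}

Fix a smooth $\chi:\R\to[0,1]$ that is supported in $(-1,1)$ and equals $1$ on $[-1/2,1/2]$, and write $\chi_R:=\chi(\cdot/R)$. The next lemma compares the free and disordered evolutions in operator norm. Comparisons of this type for weakly coupled potentials appear in~\cite{BDH}. Our proof builds an approximate wave operator from a Lippmann-Schwinger equation whose resonant part is removed.

\begin{lemma}\label{Lemma:Free}
Set $\ell:=\ln k$ and $L:=k^2\ell^{-8}$. Almost surely, for all large dyadic $k$, all $f=\Pi_kf\in L^2(\R)$ and all $|t|\le k\ell^{-9}$,
$$ \big\|e^{-it\cH}\chi_Lf-\chi_Le^{it\partial_x^2}f\big\|\le C\ell^{-1}\|f\|\;.$$
\end{lemma}
\begin{proof}
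\textit{Step 1: The Fourier transform of the noise.} Let $V(\zeta):=\frac1{2\pi}\int_{-L}^Le^{-i\zeta x}dB(x)$ and $W(\zeta):=\ln(k+|\zeta|)$. For large $k$ we have $W(\zeta-\zeta')\le W(\zeta)W(\zeta')$. The Gaussian variables $V(\zeta)$ and $V'(\zeta)$ have variances at most $L$ and $L^3$. For $n\in\Z$ and $\beta\ge2$, we deduce
$$ \E\Big[\sup_{[n,n+1]}|V|^\beta\Big]\le\E\int_n^{n+1}\big(|V|^\beta+\beta|V|^{\beta-1}|V'|\big)\le2\beta L\,(C\beta L)^{\beta/2}\;.$$
Take $\beta=\ln(k+|n|-1)$. By Markov's inequality, the probability that $\sup_{[n,n+1]}|V|>\beta\sqrt L$ is at most $(k+|n|)^{-3}$ when $k$ is large. So almost surely, for all large dyadic $k$,
\begin{equation}\label{Eq:V}
|V(\zeta)|\le k\ell^{-4}W(\zeta)\;,\qquad\zeta\in\R\;.
\end{equation}
The rest of the proof is deterministic.

\textit{Step 2: The integral equation.} For $\zeta\in\R$ and $\eta\in S_k$, set
$$ \Gamma(\zeta,\eta):=\frac{\un_{\{||\zeta|-|\eta||>1/L\}}}{\eta^2-\zeta^2}\;.$$
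When $|\zeta|\le2k/\delta$, we have $|\eta^2-\zeta^2|\ge\delta k\,||\zeta|-|\eta||$ and $W(\zeta)\le C\ell$. Otherwise $|\Gamma|\le2\zeta^{-2}$. Thus, for $j=1,2$,
\begin{equation}\label{Eq:Gamma}
\sup_{\eta\in S_k}\int_\R|\Gamma|\,W(\zeta)^jd\zeta\le\frac{C\ell^{j+1}}k\;,\qquad\sup_{\zeta\in\R}W(\zeta)\int_{S_k}|\Gamma|\,d\eta\le\frac{C\ell^2}k\;.
\end{equation}
Consider the equation
$$ \tau(\zeta,\eta)=V(\zeta-\eta)+\int_\R V(\zeta-\zeta')\Gamma(\zeta',\eta)\tau(\zeta',\eta)d\zeta'$$
in the space of measurable functions on $\R\times S_k$ with norm $\sup|\tau(\zeta,\eta)|/W(\zeta)$. By \eqref{Eq:V} and \eqref{Eq:Gamma} with $j=2$, the integral operator has norm at most $C/\ell$. For large $k$ there is therefore a solution, and $|\tau(\zeta,\eta)|\le Ck\ell^{-3}W(\zeta)$.

\textit{Step 3: The approximate wave operator.} For $f=\Pi_kf$, define $Af$ and $Df$ by
$$ \widehat{Af}(\zeta):=\int_{S_k}\Gamma(\zeta,\eta)\tau(\zeta,\eta)\hat f(\eta)d\eta\;,\qquad\widehat{Df}(\zeta):=\int_{S_k}\un_{\{||\zeta|-|\eta||\le1/L\}}\tau(\zeta,\eta)\hat f(\eta)d\eta\;.$$
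Then
\begin{equation}\label{Eq:AD}
\|Af\|\le C\ell^{-1}\|f\|\;,\qquad\|Df\|\le C\ell^6k^{-1}\|f\|\;,\qquad\|(Af)'\|\le Ck\|f\|\;.
\end{equation}
The first two bounds follow from Schur's test, using \eqref{Eq:Gamma} for the first one. In the third bound, the frequencies $|\zeta|\le2k/\delta$ are controlled by the first. On the remaining frequencies, the kernel $\zeta\Gamma\tau$ has Hilbert-Schmidt norm at most $Ck\ell^{-2}$.

Let $\xi_L$ be the restriction of $\xi$ to $[-L,L]$. For $u\in H^1(\R)$, the distribution $\xi_Lu$ has Fourier transform $V*\hat u$. This is clear for Schwartz functions, and it extends by density since $\xi_L$ is the derivative of a bounded function and \eqref{Eq:V} holds. For $u=(1+A)f$, the equation for $\tau$ gives $V*\hat u(\zeta)=\int\tau(\zeta,\eta)\hat f(\eta)d\eta$. Since $\zeta^2\Gamma=\eta^2\Gamma-\un_{\{||\zeta|-|\eta||>1/L\}}$, we obtain
\begin{equation}\label{Eq:Intertwine}
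(-\partial_x^2+\xi_L)(1+A)f=(1+A)(-f'')+Df\;.
\end{equation}

\textit{Step 4: Duhamel's formula.} Set $f_s:=e^{is\partial_x^2}f$, $u_s:=(1+A)f_s$ and $v_s:=\chi_Lu_s$. By \eqref{Eq:Intertwine}, $v_s$ is a compactly supported $H^1$ function such that $-v_s''+\xi v_s\in L^2$. Hence $v_s\in\cD$, and
$$ (\cH-i\partial_s)v_s=\chi_LDf_s-2\chi_L'u_s'-\chi_L''u_s\;.$$
By \eqref{Eq:AD}, the norm of the right-hand side is at most $C(\ell^6/k+k/L)\|f\|\le C\ell^8k^{-1}\|f\|$. So $\|e^{-it\cH}v_0-v_t\|\le C\ell^{-1}\|f\|$ for $|t|\le k\ell^{-9}$. We conclude with $\|v_s-\chi_Lf_s\|\le C\ell^{-1}\|f\|$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Lower}}

(a) Set $R:=\delta k|t|$, so that $\delta k^{3/4}\le R\le k^2$. All the terms $o(1)$ below are uniform over the allowed values of $t$.

We first show that the free evolution of $g_k$ leaves $[-R,R]$. Let $\vartheta(x):=\exp(i\min(x^2,a^2)/(4t))$. The explicit kernel of the free group gives $|e^{it\partial_x^2}g_k(x)|=(4\pi|t|)^{-1/2}|\widehat{\vartheta g_k}(x/2t)|$. If $\Lambda$ denotes the Fourier multiplier $\chi(\zeta/(\delta k))$, this implies
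$$ \|\chi_Re^{it\partial_x^2}g_k\|\le\|\Lambda\vartheta g_k\|\le\|\Lambda g_k\|+\|[\Lambda,\vartheta]g_k\|\;.$$
The function $\vartheta$ is Lipschitz with constant $a/(2|t|)$, and $\Lambda$ is a convolution at scale $1/(\delta k)$. Hence $\|[\Lambda,\vartheta]\|\le C/(k|t|)=o(1)$. In addition $\|\Lambda g_k\|\le\|g_k-\Pi_kg_k\|$. Since $\chi_Lg_k=g_k$ for large $k$, Lemma \ref{Lemma:Free} with $f=\Pi_kg_k$ and \eqref{Eq:gk} now give
\begin{equation}\label{Eq:Escape}
\|\chi_Re^{-it\cH}g_k\|\le3\|g_k-\Pi_kg_k\|+o(1)\le\tfrac3{20}+o(1)\;.
\end{equation}

It remains to rule out a cancellation with the low energy part of $\psi_t$. If $\|h\|=1$, then $u:=(\cH-z)^{-1}h$ satisfies $\|u\|\le k^{-2}$ and $\|\cH u\|\le1$. Lemma \ref{Lemma:Energy} with $\phi=\chi'(\cdot/R)$ gives $\|\phi u'\|\le C/k$, and so $\|[\cH,\chi_R]u\|\le C/(Rk)$. As $[\Phi_k,\chi_R]=-z(\cH-z)^{-1}[\cH,\chi_R](\cH-z)^{-1}$, we get $\|[\Phi_k,\chi_R]\|\le C/(Rk)\le Ck^{-7/4}$. Now write
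$$ \Phi_k(1-\chi_R)\psi_t=(1-\chi_R)e^{-it\cH}\Phi_k\psi-[\Phi_k,\chi_R]\psi_t\;.$$
Since $\Phi_k$ is a contraction, \eqref{Eq:gk} and \eqref{Eq:Escape} yield
$$ k^{3/2}\|(1-\chi_R)\psi_t\|\ge\|(1-\chi_R)e^{-it\cH}g_k\|-o(1)\ge2^{-3/4}-\tfrac3{20}-o(1)\;.$$
This exceeds $1/3$ for large $k$, which proves (a) with $c=\delta/2$.

\medskip

(b) \textit{Step 1: The tail of $\nu$.} By \eqref{Eq:gk}, almost surely along dyadic $k$,
$$ k^3\int\frac{\gl^2}{\gl^2+k^4}\,\nu(d\gl)\longrightarrow2^{-3/2}\;.$$
This implies $\nu(|\gl|\ge E)\le CE^{-3/2}$ for all $E>0$. So the region $|\gl|<\epsilon k^2$ contributes at most $C\sqrt\epsilon$ to the expression above. For $\epsilon$ small and $k$ large we deduce $\nu(|\gl|\ge\epsilon k^2)\ge k^{-3}/4$.

Negative energies are negligible. Indeed $\E[Q_{(-\infty,\gl]}(x,x)]=N(\gl)$ by~\cite[Subsection 5.3]{DL}, and the Cauchy-Schwarz inequality gives $\E[\nu((-\infty,-E])]\le2aN(-E)\le Ce^{-E}$. Therefore, almost surely along dyadic $E$,
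\begin{equation}\label{Eq:nu}
\liminf E^{3/2}\,\nu([E,\infty))>0\;.
\end{equation}

\textit{Step 2: High energy eigenfunctions are spread out.} For $a\le R\le E$, we claim that
\begin{equation}\label{Eq:Z}
Z(E,R):=\sum_{\gl\ge E}|\langle\varphi_\gl,\psi\rangle|^2\int_{-R}^R\varphi_\gl^2\qquad\mbox{satisfies}\qquad\E[Z(E,R)]\le CRE^{-5/2}\;.
\end{equation}
Set $X(y):=\int_{-R}^Ry^2/\int_{-E}^Ey^2\le1$, so that $\int_{-R}^R\varphi_\gl^2\le X(\varphi_\gl)$. Proposition \ref{Prop:Intensity} with $b=E$ and Lemma \ref{Lemma:mu} give
$$ \E[Z(E,R)]\le C\int_E^\infty\bE_\gl\Big[\frac{|\langle y,\psi\rangle|^2}{r(E)^2}X(y)\Big]\frac{d\gl}{\sqrt\gl}\;.$$
Fix $\gl=\kappa^2\ge E$ and normalize $r(-E)=1$. In \eqref{Eq:SDE}, the drift and the squared diffusion coefficient of $\ln r$ are $O(1/E)$. Hence each moment of $S:=\sup_{[-E,E]}(r+1/r)$ is bounded uniformly in $\gl$ and $E$. By the Burkholder-Davis-Gundy inequality, so is each moment of
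$$ \gl\int\psi y\,dx=-\int\psi''y\,dx+\int\psi y\,dB\;.$$
Next, $d\sin2\theta=(2\kappa\cos2\theta+O(\kappa^{-2}))dx+O(\kappa^{-1})dB$, so $\int_{-E}^E\cos2\theta\,dx$ has a bounded second moment. Outside an event of probability $CE^{-2}$ we thus have $\int_{-E}^E\sin^2\theta\,dx\ge E/2$, and then $X\le4S^4R/E$. Therefore $\bE_\gl[X^2]^{1/2}\le CR/E$. By H\"older's inequality the expectation in the integral above is at most $C\gl^{-2}R/E$, and \eqref{Eq:Z} follows.

\textit{Step 3: Conclusion.} By \eqref{Eq:Z} and Fatou's lemma, for each $n\ge1$ the lower limit of $E^{3/2}Z(E,E/n)$ along dyadic $E$ has expectation at most $C/n$. Almost surely, there is thus some $n$ for which it is strictly smaller than the lower limit in \eqref{Eq:nu}. Since
$$ \int_{|x|\ge E/n}\varrho\ge\nu([E,\infty))-Z(E,E/n)\;,$$
this proves (b).\qed

\end{document}
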